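# Graph Homomorphisms with Complex Values on Minor-Closed Classes: A Dichotomy Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai, Chen and Lu proved that the graph homomorphism function $Z_{\mathbf A}$ of a symmetric matrix $\mathbf A$ with algebraic complex entries is either computable in polynomial time or #P-hard. We prove a dichotomy for all such matrices on every minor-closed class of graphs that contains the graphs of treewidth at most 4 and is closed under clique-sums of order at most 2. This covers the $H$-minor-free graphs for every 3-connected $H$ of treewidth at least 5. The criterion is explicit in both the matrix and the class, and it is decidable in the matrix. In particular, the theorem of Cai, Chen and Lu holds with the same tractable cases on $K_6$-minor-free graphs. We show that $K_6$ cannot be replaced by $K_5$, and that treewidth 4 cannot be replaced by treewidth 3.

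## 1 Introduction

For a symmetric $m\times m$ matrix $\mathbf A$ and a graph $G=(V,E)$, put
$$Z_{\mathbf A}(G)=\sum_{\xi:V\to[m]}\ \prod_{uv\in E}A_{\xi(u),\xi(v)}.$$
Graphs may have parallel edges. A graph belongs to a class $\mathcal C$ when its underlying simple graph does. We write $\mathsf{EVAL}_{\mathcal C}(\mathbf A)$ for the problem of computing $Z_{\mathbf A}(G)$ for $G\in\mathcal C$.

For unrestricted inputs, the problem was classified by Dyer and Greenhill [DG] for $\{0,1\}$-matrices, by Bulatov and Grohe [BG] for nonnegative matrices, and by Goldberg, Grohe, Jerrum and Thurley [GGJT] for real matrices. Cai, Chen and Lu [CCL] completed the classification for algebraic complex matrices. Their tractable cases reduce to quadratic Gauss sums.

Excluding a minor can change the answer. The standard example is the zero-field Ising model,
$$\mathsf{ISING}(\mathcal C)=\mathsf{EVAL}_{\mathcal C}\begin{pmatrix}2&1\\1&2\end{pmatrix},$$
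which is #P-hard in general and tractable on planar graphs. We classify the matrix and the class together.

Call a class **admissible** if it is minor-closed, contains all graphs of treewidth at most 4, and is closed under clique-sums of order at most 2. The class of all graphs is admissible. So is the class of $H$-minor-free graphs when $H$ is 3-connected and has treewidth at least 5.

Let $\Gamma_k$ be the $k\times k$ grid with one more vertex, adjacent to all vertices of the first two rows.

Section 2.2 divides matrices into three explicit types. Informally, type I matrices give Gauss sums, type II matrices give Gauss sums multiplied by Ising partition functions, and type III consists of all other matrices.

**Theorem 1.1 (Main Dichotomy).** *Let $\mathcal C$ be admissible and let $\mathbf A$ be a symmetric matrix with algebraic complex entries. The complexity of $\mathsf{EVAL}_{\mathcal C}(\mathbf A)$ is as follows.*

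| The class $\mathcal C$ | Type I | Type II | Type III |
|---|---|---|---|
| omits a planar graph | FP | FP | FP |
| contains all planar graphs, omits some $\Gamma_k$ | FP | FP | #P-hard |
| contains every $\Gamma_k$ | FP | #P-hard | #P-hard |

The dichotomy of [CCL] is the case in which $\mathcal C$ contains all graphs. The second row applies, for example, to graphs whose 3-connected components are planar or have treewidth at most 4. Since no $\Gamma_k$ has a $K_6$ minor, the third row gives the following.

**Corollary 1.2.** *For every $\mathbf A$, the function $Z_{\mathbf A}$ is either computable in polynomial time on all graphs, or #P-hard on $K_6$-minor-free graphs.*

The $K_5$-minor-free graphs include all planar graphs and all graphs of treewidth at most 3, and they are closed under clique-sums. So the next statement shows that the numbers 4 and 6 above are both optimal, unless $\mathrm{FP}=\#\mathrm P$.

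**Proposition 1.3.** *Some matrix of type III is tractable on $K_5$-minor-free graphs.*

**Theorem 1.4 (Decidability).** *The type of $\mathbf A$ is computable from $\mathbf A$.*

We do not obtain a dichotomy for complex matrices on planar graphs themselves. By Proposition 1.3, such a dichotomy would need further tractable cases.

### Recent Developments

The theorem of [CCL] has been extended to counting constraint satisfaction by Cai and Chen [CC], and to bounded-degree inputs by Cai and Govorov [CG]. Neither result restricts the minors of the input.

The closest earlier work is the planar dichotomy of Liu and Meng [LM] for *nonnegative* matrices. See also Cai and Tang [CT] and Cai, Maran and Young [CMY]. We use [LM] in the role that [BG] plays in [CCL].

For the Boolean domain, Meng and Pan [MP] studied counting constraint satisfaction with an excluded clique minor. Thilikos and Wiederrecht [TW] classified the counting of perfect matchings on all minor-closed classes, building on Curticapean and Xia [CX]. Algorithms for the Ising model on some nonplanar minor-closed classes appear in [LMC]. We know of no earlier classification of all complex symmetric matrices on a proper minor-closed class of unbounded treewidth.

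### Organization

Section 2 defines the types, and Section 3 splits Theorem 1.1 into four statements. Section 4 develops the reductions. The four statements are proved in Sections 5–8. Sections 9 and 10 prove Proposition 1.3 and Theorem 1.4.

## 2 Preliminaries

### 2.1 Notation and Model of Computation

All weights are algebraic, and arithmetic takes place in a fixed number field, as in [CCL]. Reductions are polynomial-time Turing reductions. We write $[P]$ for the truth value of $P$.

The *bipartisation* of $\mathbf B$ is $\left(\begin{smallmatrix}0&\mathbf B\\ \mathbf B^T&0\end{smallmatrix}\right)$. Components and bipartiteness of a symmetric matrix refer to the graph of its nonzero entries.

### 2.2 Normal Forms and the Three Types

For a function $D$ on a finite Abelian group, write $\Delta_hD(t)=D(t+h)/D(t)$. We call $D$ **quadratic** if its support is a coset of a subgroup $U$, and $\Delta_a\Delta_hD$ is constant on this coset for all $a,h\in U$.

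Consider a nonzero component of $\mathbf A$. If it is bipartite, let it be the bipartisation of $\mathbf B$. Otherwise let $\mathbf B$ be the component itself.

**Definition 2.1.** A *normal form* of the component consists of

- finite Abelian groups $T,T'$ with a perfect pairing $\langle\cdot,\cdot\rangle:T\times T'\to\mathbb C^*$;
- an integer $d\ge0$ and nonzero numbers $w_1,\dots,w_d$ with $w_j^4\neq1$;
- surjections $i\mapsto(t_i,s_i)\in T\times\{0,1\}^d$ on the rows of $\mathbf B$, and $k\mapsto(t'_k,s'_k)\in T'\times\{0,1\}^d$ on its columns;
- nonzero numbers $\lambda_i$ and $\lambda'_k$.

In the non-bipartite case the primed and unprimed data must coincide. Two conditions are required.

$(\mathcal N_1)$ For all $i,k$,
$$B_{i,k}=\lambda_i\lambda'_k\,\langle t_i,t'_k\rangle\prod_{j=1}^d w_j^{[s_{i,j}\ne s'_{k,j}]}.$$

$(\mathcal N_2)$ For every $r\ge1$, the function
$$W_r(t,s)=\sum_{i:\,(t_i,s_i)=(t,s)}\lambda_i^r$$
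is zero or has the form $D(t)(-1)^{c\cdot s}$, with $D$ quadratic and $c\in\{0,1\}^d$ depending on $r$. The same holds for the columns.

The matrix $\mathbf A$ has **type I** if every nonzero component has a normal form with $d=0$. It has **type II** if every nonzero component has a normal form, but $\mathbf A$ is not of type I. Otherwise it has **type III**.

For example, $\left(\begin{smallmatrix}1&2i\\2i&-1\end{smallmatrix}\right)$ has type III, while its tensor product with $\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$ has type II.

### 2.3 Basic #P-Hardness

Write $\mathbf W(\rho)=\left(\begin{smallmatrix}1&\rho\\ \rho&1\end{smallmatrix}\right)$.

**Theorem 2.2 ([BG]).** *If $\mathbf M$ is symmetric, has positive entries, and has rank at least 2, then $Z_{\mathbf M}$ is #P-hard.*

**Theorem 2.3 ([LM, Theorem 1.1]).** *Let $\mathbf M$ be symmetric, nonnegative and algebraic. Then $Z_{\mathbf M}$ is #P-hard on planar graphs unless every nonzero component is, after relabeling, either $(aa^T)\otimes\bigotimes_i\mathbf W(\rho_i)$ or the bipartisation of $(ab^T)\otimes\bigotimes_i\mathbf W(\rho_i)$. Here $a,b$ are positive vectors and $\rho_i>0$.*

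Factors with $\rho_i=1$ can be absorbed into $a$ and $b$.

## 3 A High Level Description of the Proof

The first row of Theorem 1.1 follows from the grid theorem [RS1] and dynamic programming. So let $\mathcal C$ be admissible and contain all planar graphs. The other two rows follow at once from the next four theorems.

**Theorem 3.1 (Step 1).** *Either $\mathsf{EVAL}_{\mathcal C}(\mathbf A)$ is #P-hard, or every nonzero component of $\mathbf A$ has data satisfying $(\mathcal N_1)$.*

**Theorem 3.2 (Step 2).** *Either $\mathsf{EVAL}_{\mathcal C}(\mathbf A)$ is #P-hard, or the data found in Step 1 also satisfy $(\mathcal N_2)$.*

**Theorem 3.3.** *If $\mathbf A$ has type I, then $Z_{\mathbf A}$ is tractable on all graphs. If $\mathbf A$ has type II, then $\mathsf{EVAL}_{\mathcal C}(\mathbf A)\equiv\mathsf{ISING}(\mathcal C)$.*

**Theorem 3.4.** *$\mathsf{ISING}(\mathcal C)$ is #P-hard if $\mathcal C$ contains every $\Gamma_k$, and is tractable otherwise.*

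The main work is in Steps 1 and 2. In [CCL], a positive gadget of rank at least 2 proves hardness. Here such a gadget may be a product of Ising matrices, and we must determine how these factors interact with the group structure.

We regard the rows of $\mathbf B$, up to scaling, as a finite subset $X$ of an Abelian group. Counting parallelograms in $X$ shows that $X$ is the sum of a finite group $T$ and a Boolean cube. The columns give a group $T'$, and $\mathbf B$ pairs $T$ with $T'$. If the pairing is perfect, the cube splits off as a tensor factor. If it is not, we use its kernel to let two wires cross in a plane graph, and Theorem 2.2 applies. A similar alternative, applied to third differences, shows that the vertex weights are quadratic.

## 4 A Pinning Lemma and Preliminary Reductions

### 4.1 Available Functions

Let $Z_{\mathbf A}(G,v,i)$ be the part of $Z_{\mathbf A}(G)$ in which $v$ has color $i$. The First Pinning Lemma of [CCL] holds within $\mathcal C$.

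**Lemma 4.1.** *Computing $Z_{\mathbf A}(G,v,i)$ for $G\in\mathcal C$ reduces to $\mathsf{EVAL}_{\mathcal C}(\mathbf A)$.*

*Proof.* The vectors $(Z_{\mathbf A}(F,v,i))_{i\in[m]}$ of rooted graphs $F\in\mathcal C$ include the all-one vector. They are closed under entrywise products, by gluing at the root. Their span therefore consists of the vectors that are constant on the classes of some partition of $[m]$.

Write the indicator of the class of $i$ as a fixed linear combination of these vectors. Glue the corresponding graphs to $G$ at $v$. The same combination of oracle answers equals $Z_{\mathbf A}(G,v,i)$ times the size of the class. ∎

So we may restrict attention to one component and, in the bipartite case, prescribe the side of each vertex.

Let $\mathbf B$ be as in Section 2.2. We consider functions of **at most five** variables, each ranging over the rows or the columns of $\mathbf B$. In the non-bipartite case these two ranges are identified. The **available** functions form the smallest family that contains $\mathbf B$ and the constants and is closed under

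1. pointwise products, permuting variables, and adding a dummy variable;
2. summing over a variable;
3. replacing $f$ by $\varphi\circ f$, where $\varphi(1)=1$ and $\varphi$ is multiplicative on the monoid generated by the values of $f$.

A relation is available if its indicator is.

**Lemma 4.2.** *Fix finitely many available functions of one or two variables. Evaluating graphs in $\mathcal C$ whose vertices and edges carry these functions reduces to $\mathsf{EVAL}_{\mathcal C}(\mathbf A)$.*

*Proof.* Undo the derivations of the functions in reverse order. For each original vertex or edge, we keep a tree decomposition of the gadget replacing it. Its bags have size at most five, one bag contains the terminals, and the variables of each factor lie in a bag.

Undoing rule 1 changes no bag. Undoing rule 2 adds a vertex and a bag of size at most five.

For rule 3 we use interpolation, as in the purification step of [CCL]. Suppose $\varphi\circ f$ occurs $n$ times, and replace each occurrence by $p$ copies of $f$. The value becomes $\sum_\nu c_\nu\nu^p$, where $\nu$ ranges over the polynomially many products of $n$ values of $f$. The values for $p=0,1,2,\dots$ give the $c_\nu$ by a Vandermonde system. The required value is $\sum_\nu c_\nu\varphi(\nu)$.

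Each final query arises from a graph in $\mathcal C$ by clique-sums of order at most 2 with graphs of treewidth at most 4. ∎

Rule 3 provides conjugates, absolute values, supports, and inverses (with $0\mapsto0$). For a nonnegative function it provides the square root and the indicator of the maximum value.

We will also use the **constancy test**. If $f(\mathbf x,\mathbf y)$ is available, then so is the relation "$f(\mathbf x,\cdot)$ is constant on its nonempty support". Indeed,
$$\frac{\big|\sum_{\mathbf y}f\big|^2}{\sum_{\mathbf y}[f\ne0]\cdot\sum_{\mathbf y}|f|^2}$$
lies in $[0,1]$ and equals 1 exactly in that case.

### 4.2 Merging Proportional Rows

Apply Theorem 2.3 to the absolute values of the entries. Either the problem is #P-hard, or $\mathbf B$ has no zero entry. Assume the latter.

Nowhere-zero row vectors modulo scalars form an Abelian group under entrywise multiplication. We write it additively. Let $X$ be the set of elements represented by rows of $\mathbf B$, and let $L$ be the group generated by $X-X$. Define $Y$ and $L'$ from the columns in the same way.

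Proportionality of rows is available by the constancy test. So is the reciprocal of the number of rows proportional to a given row. Using this as a weight, we can sum over $X$ and $Y$. A function on these sets is called available if its pullback to rows and columns is available. Lemma 4.2 applies to such functions.

The cross-ratio
$$\langle x'-x,\ y'-y\rangle=\frac{B_{x',y'}B_{x,y}}{B_{x,y'}B_{x',y}}\tag{1}$$
does not depend on the representatives. It extends to a nondegenerate bimultiplicative pairing $L\times L'\to\mathbb C^*$, and $\perp$ denotes annihilators under this pairing. The function (1) is available. It is also the value of the 4-cycle $x,y,x',y'$ with edge functions $B$ and $1/B$.

The **parallelogram relation** $x'-x=v-u$ on $X^4$ is available, by the constancy test with one column variable. Finally, put
$$T=\{t\in L:X+t=X\},\qquad T'=\{t'\in L':Y+t'=Y\}.$$
These groups act freely on $X$ and $Y$, so they are finite.

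From here to the end of Section 6, we assume that $\mathsf{EVAL}_{\mathcal C}(\mathbf A)$ is not #P-hard. Every statement about $X$ also holds for $Y$.

### 4.3 The Cube Lemma

A **cell** is a class $\Omega$ of an available equivalence relation on a subset of $X$. Available functions on $\Omega$ are restrictions of available functions. The relation lets us restrict sums to $\Omega$.

**Lemma 4.3 (Cube Lemma).** *Every cell $\Omega$ has a surjection $\sigma:\Omega\to\{0,1\}^e$ with fibers of equal size such that the following hold, where $\kappa_i(x,x')=[\sigma_i(x)\ne\sigma_i(x')]$.*

*(a) Every positive available function on $\Omega\times\Omega$ has the form*
$$f(x,x')=a(x)b(x')\prod_i v_i^{\kappa_i(x,x')},\qquad a,b,v_i>0.$$

*(b) Every nonnegative available function on $\Omega$ has the same sum on all fibers of $\sigma$.*

*(c) Let $\phi_1,\phi_2,\dots$ be finitely many functions on $\Omega$. If $\sum_k[\phi_k(x)\ne\phi_k(x')]$ is a linear combination of the $\kappa_i$, then each $\phi_k$ is a function of at most one $\sigma_i$.*

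*Proof.* We use centered entrywise logarithms, as in [CT]. Let $\Pi$ be the orthogonal projection onto vectors of sum zero, and put $\Lambda f=\Pi(\log f)\Pi$. We also use the fact that a $\{0,1\}$-valued affine function on a Boolean cube is a constant, a coordinate, or a complemented coordinate.

(a) Apply Theorem 2.3 to the bipartisation of $|f|$ multiplied by the relation defining $\Omega$. It gives
$$\Lambda f=\sum_ic_i\,\varepsilon_i\eta_i^T,\qquad \varepsilon_i=(-1)^{\sigma_i},\quad\eta_i=(-1)^{\tau_i},$$
where $\sigma,\tau$ map $\Omega$ onto a cube with equal fibers.

There are finitely many pairs $(\sigma,\tau)$, so the matrices $\Lambda f$ lie in a finite union of subspaces. They are closed under addition, so they are Zariski dense in their span. Hence one pair works for all $f$. Choose it with $e$ minimal. Then some $f$ has every $c_i\ne0$.

The column space of $\Lambda f$ is spanned by the $\varepsilon_i$. By the fact above, the row coordinates in the tensor form of this $f$ are the $\sigma_i$, up to order and complements. Scaling the matrix product $ff^T$ to have unit diagonal gives an available function
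$$M_0=\prod_i\rho_i^{\kappa_i},\qquad 0<\rho_i<1.$$
Now $\Lambda M_0=\sum_ic_i'\varepsilon_i\varepsilon_i^T$ with all $c'_i\neq0$, and this lies in the span of the $\varepsilon_i\eta_i^T$. So $\eta_i=\pm\varepsilon_i$, which proves (a).

(b) Let $p\ge0$ be available and nonzero. Then $p'=M_0p$ is a positive function of $\sigma$. In a tensor form from Theorem 2.3, all classes of proportional rows have the same total sum. Applied to $p'(x)M_0(x,x')$, this shows that $p'$ is constant. Since $\bigotimes_i\mathbf W(\rho_i)$ is invertible, the fiber sums of $p$ are equal.

(c) The matrix $\sum_k[\phi_k(x)=\phi_k(x')]$ is the sum of $\chi\chi^T$ over the indicators $\chi$ of all level sets. Multiply by $\Pi$ on both sides. Positive semidefiniteness puts each $\Pi\chi$ in the span of the $\varepsilon_i$. So each $\chi$ is affine in $\sigma$, and the fact above applies. ∎

Three consequences of (a) will be used without comment.

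- We have $f(x,x')f(x',x)/\big(f(x,x)f(x',x')\big)=\prod_iv_i^{2\kappa_i(x,x')}$.
- If $f$ is symmetric with constant diagonal, then $a$ and $b$ are constant.
- If $f$ depends on $x'$ only through some of the coordinates $\sigma_i$, then $v_i=1$ for the others.

**Lemma 4.4 (Edge Lemma).** *Let $\Omega$ be a cell and $s:\Omega\to\{0,1\}^d$ a surjection. Let $\operatorname{dist}(x,x')$ be the Hamming distance between $s(x)$ and $s(x')$, and suppose $z^{\operatorname{dist}}$ is available for all $z\neq 0$. For a complex-valued available $f$, put*
$$f_0(x)=\sum_{x':\,s(x')=s(x)}f(x,x'),\qquad f_j(x)=\sum_{x':\,s(x')=s(x)\oplus e_j}f(x,x').$$
*If $f_0\equiv1$, then every $f_j$ is constant on $\Omega$.*

*Proof.* By Lemma 4.3(a),(c), we may take the $s_j$ to be among the $\sigma_i$. Consider
$$\Psi(x,x')=\sum_{x''\in\Omega}f(x,x'')\,(\alpha z)^{\operatorname{dist}(x,x'')}z^{\operatorname{dist}(x'',x')}
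=z^{\operatorname{dist}(x,x')}\big(P_{x,x'}(\alpha)+O(z)\big).$$
The polynomial $P_{x,x'}$ has constant term 1. It equals 1 if $s(x')=s(x)$, and it equals $1+\alpha f_j(x)$ if $s(x')=s(x)\oplus e_j$.

For small nonzero $\alpha\in\mathbb Q(i)$ and small rational $z>0$, the function $|\Psi|$ is positive. Write it as in Lemma 4.3(a). It depends on $x'$ only through $s(x')$. So only the coordinates $s_j$ occur, and $b$ is a function of $s$. Moreover, $b(x)^2$ is proportional to the available function
$$|\Psi(x,x)|\sum_{x'}\big|\Psi(x',x)/\Psi(x,x')\big|.$$
By Lemma 4.3(b), $b$ is constant.

Hence $|\Psi(x,x')/\Psi(x,x)|$ takes one value on all pairs with $s(x')=s(x)\oplus e_j$. Divide by $z$ and let $z\to0$. We find that $|1+\alpha f_j(x)|$ is independent of $x$ for all small $\alpha\in\mathbb Q(i)$. Therefore so is $f_j(x)$. ∎

### 4.4 The Crossing Lemma

A *plane gadget* is a plane graph with terminals on its outer face, whose vertices and edges carry available functions. Let $R\le T$ be a subgroup for which the relation $x'-x\in R$ is available.

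**Lemma 4.5 (Crossing Lemma).** *The following three objects cannot all exist.*

1. *An available equivalence relation $E$ on a set $\Omega\subseteq X$, with at least two classes, each invariant under $R$.*
2. *An available symmetric function $M$ with $0<M\le1$ on $\Omega\times\Omega$, equal to 1 on the diagonal and less than 1 outside $E$.*
3. *A plane gadget with terminals $a,b,a',b'$ in this cyclic order, whose value is a nonzero multiple of $[b'-b\in R]\,N(a,a')$, where $|N|\le1$ with equality exactly on $E$.*

*Proof.* Take $p$ copies of the gadget and $p$ conjugate copies. Chain them along the terminals $b,b'$, and let them share $a$ and $a'$. The result is a plane gadget whose value is a known multiple of $[b'-b\in R]\,|N(a,a')|^{2p}$. Interpolating in $p$, we may use $[b'-b\in R]\,E(a,a')$ at the crossings of a drawing.

Attach an $E$-edge to each terminal, and cancel the class sizes with available vertex weights. Up to a constant, this gives two crossing wires, each carrying a class of $E$.

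Let $\overline{\mathbf M}$ be the matrix on the classes obtained by summing $M(x,x')^q$ over each pair of classes. We can now evaluate $Z_{\overline{\mathbf M}}$ on every graph, by drawing it with crossings. For a large fixed $q$, the diagonal entries of $\overline{\mathbf M}$ are at least 1, and the other entries are positive and less than 1. Theorem 2.2 gives #P-hardness, contrary to our assumption. ∎

Both applications of this lemma extend the following **wire gadget**. Draw a vertical path $b,b_1,b_2,b_3,b'$ of $X$-vertices whose edges carry the relation $x'-x\in R$. Put $Y$-vertices $y,y'$ on its left and $\hat y,\hat y'$ on its right. Add the 4-cycles
$$\langle b_2-b_1,\ \hat y-y\rangle\qquad\text{and}\qquad\langle b_3-b_2,\ \hat y'-y'\rangle$$
around the edges $b_1b_2$ and $b_2b_3$, respectively.

This is a plane graph. The vertices $y,b_2,y'$ are consecutive on its left boundary, and $\hat y,b_2,\hat y'$ are consecutive on its right boundary. Summing over $b_1$ and $b_3$ gives
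$$|R|^2\,[\,b,b_2,b'\text{ lie in one $R$-orbit}\,]\ [\,\hat y-y\in R^\perp\,]\ [\,\hat y'-y'\in R^\perp\,].\tag{2}$$

## 5 Proof of Theorem 3.1

### 5.1 Step 1.1: A Group Plus a Cube

**Lemma 5.1.** *There are $x_0\in X$ and $g_1,\dots,g_d\in L$ such that*
$$(t,s)\mapsto x_0+t+\sum_js_jg_j$$
*is a bijection from $T\times\{0,1\}^d$ to $X$. For the Hamming distance in $s$, the function $z^{\operatorname{dist}}$ is available for every $z$.*

*Proof.* For $\delta\in L$, let $X_\delta=\{u\in X:u+\delta\in X\}$. The function
$$n(x,x')=|X_{x'-x}|$$
is available from the parallelogram relation. It is positive and symmetric, and it attains its maximum $|X|$ exactly when $x'-x\in T$.

By the Cube Lemma, $n=|X|\prod_{j=1}^dv_j^{[s_j(x)\ne s_j(x')]}$ with $0<v_j<1$, where the fibers of $s$ are the $T$-orbits. Thus $|X|=2^d|T|$.

Every $|X_\delta|$ is divisible by $|T|$. So each $2^dv_j$ is an integer, and so is $2^d\prod_jv_j$. Each $v_j$ is therefore a dyadic rational with denominator at least 2, and the product of these denominators is at most $2^d$. This forces $v_j=1/2$, so
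$$n(x,x')=|X|\,2^{-\operatorname{dist}(x,x')}.\tag{3}$$
Rule 3 now gives $z^{\operatorname{dist}}$.

Next consider
$$P(x,x')=|T|^{-1}\sum_{u\in X_{x'-x}}z^{\operatorname{dist}(x',u)}.$$
This is a polynomial in $z$ with nonnegative integer coefficients, depending only on $s(x)$ and $s(x')$. At distance 0 it equals $(1+z)^d$. At distance $d$ it equals $z^d$, since then $X_{x'-x}=x+T$ by (3).

For each $j$, choose any pair $x_j,x'_j$ whose $s$-values differ exactly in coordinate $j$. The Cube Lemma, applied for all rational $z>0$, gives
$$\prod_{j=1}^dP(x_j,x_j')\,P(x_j',x_j)=z^{2d}(1+z)^{2d(d-1)}.$$
Each of the $2d$ factors has a positive coefficient of $z$, because $x\in X_{x'-x}$. Hence each factor is $z+O(z^2)$. In other words, whenever $\operatorname{dist}(x,x')=1$, the vertex $s(x')$ lies outside $s(X_{x'-x})$, and $s(x)$ is its only neighbor in that set.

Fix such a pair and put $\delta=x'-x$. By (3), all pairs $(u,u+\delta)$ with $u\in X_\delta$ are at distance 1. So $X_\delta$ and $X_\delta+\delta$ are complementary halves of $X$. The cube edges between their images are exactly those given by these pairs, and they form a perfect matching.

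Every square meets a cut in an even number of edges. So a cut that is a perfect matching consists of all edges in one direction $j$. Thus $\delta$ or $-\delta$ carries the half $s_j=0$ to the half $s_j=1$ and changes no other coordinate. Call this element $g_j$, and take any $x_0$ with $s(x_0)=0$. ∎

Likewise, write the elements of $Y$ as $y_0+t'+\sum_{k=1}^{d'}u_kh_k$, with $t'\in T'$ and $u\in\{0,1\}^{d'}$.

### 5.2 Step 1.2: The Kernels of the Pairing

Write $x\approx x'$ if $x'-x\in T'^\perp$, and call the classes of this relation **blocks**. The relation is available: sum (1) over the pairs with $y'-y\in T'$. Put
$$T_0=T\cap T'^\perp,\qquad T_0'=T'\cap T^\perp,\qquad K=\{k:h_k\notin T_0^\perp\}.$$

**Lemma 5.2.**

*(a) On a block, each function $x\mapsto\langle x-x_0,h_k\rangle$ depends on at most one of the coordinates $\sigma_i$ of that block.*

*(b) $2T_0=0$ and $2T_0'=0$.*

*(c) We have $y'-y\in T_0^\perp$ if and only if $u_k(y)=u_k(y')$ for all $k\in K$. The relation "$u_k(y)=u_k(y')$ for all $k\notin K$" is available.*

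*Proof.* (a) For $x\approx x'$, put $\gamma_k=\langle x'-x,h_k\rangle$. For $p\ge1$,
$$\sum_{y,y'}\langle x'-x,y'-y\rangle^pz^{\operatorname{dist}(y,y')}=|T'|^2\prod_k\big(2+z(\gamma_k^p+\gamma_k^{-p})\big).$$
This function is symmetric with constant diagonal. Apply the Cube Lemma to its absolute value, take logarithms, and let $z\to0$ along the real and imaginary axes. It follows that $\sum_k(\gamma_k^p+\gamma_k^{-p}-2)$, as a function of $(x,x')$, lies in the complex span of the $\kappa_i$.

The sequences $(\nu^p)_{p\ge1}$ for distinct nonzero $\nu$ are linearly independent. So the coefficient of $1^p$ also lies in this span. That coefficient is $-2\sum_k[\gamma_k\ne1]$. Now use Lemma 4.3(c).

(b) Blocks are $T_0$-invariant. By (a), each character $\langle\cdot,h_k\rangle$ takes at most two values on $T_0$. So $2T_0$ annihilates $T'$ and every $h_k$, and is zero by nondegeneracy. The argument for $T_0'$ is symmetric.

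(c) The equivalence relation $E(y,y')=[y'-y\in T_0^\perp]$ is available, by summing (1) over $x'-x\in T_0$. Its classes are $T'$-invariant. Let $\ell(y,y')$ be the least distance between the classes of $y$ and $y'$.

The entries of the matrix product $E\,z^{\operatorname{dist}}E$ vanish to order $\ell$ at $z=0$. Apply the Cube Lemma, divide the logarithms by $\log z$, and let $z\to0$. This gives
$$\ell(y,y')=\sum_kc_k[u_k(y)\ne u_k(y')].$$
Here $c_k=\ell(y_0,y_0+h_k)$ is positive for $k\in K$ and zero otherwise. This proves the first assertion.

Consequently, the matrix product $E\,2^{-\operatorname{dist}}$ is a constant times $2^{-\operatorname{dist}_K}$, where $\operatorname{dist}_K$ counts only the coordinates in $K$. Divide $2^{-\operatorname{dist}}$ by it and take the indicator of the maximum. ∎

### 5.3 Step 1.3: The Pairing Is Perfect

**Lemma 5.3.** $T_0=0$ *and* $T_0'=0$.

*Proof.* Suppose not. Let $\rho$ be the available relation on $Y$ consisting of the pairs with
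$$2(y'-y)\in T^\perp\quad\text{and}\quad u_k(y)=u_k(y')\text{ for all }k\notin K.$$
We claim that, after possibly exchanging $X$ and $Y$, some pair in $\rho$ has $2(y'-y)\ne0$.

If $T_0'\cap2T'\ne0$, take a difference in $T'$ whose double is a nonzero element of $T_0'$. If $T_0\cap2T\ne0$, exchange the sides and do the same.

Otherwise we may assume $T_0\ne0$ and $T_0\cap2T=0$. By nondegeneracy there is some $k\in K$. Since $T_0$ embeds in $T/2T$, the restriction of $\langle\cdot,h_k\rangle$ to $T_0$ extends to a $\pm1$-valued character of $T$. Every character of $T$ that is trivial on $T_0$ is induced by an element of $T'$. So this extension equals $\langle\cdot,h_k+t'\rangle$ for some $t'\in T'$, and $2(h_k+t')\in T^\perp$. This element is nonzero, since $2h_k\in T'$ would imply $Y+h_k=Y$. The claim follows.

By nondegeneracy, some value $\langle a-a',2(y'-y)\rangle$ with $a,a'\in X$ and $(y,y')\in\rho$ differs from 1. The multiplicative group generated by the entries of $\mathbf B$ is finitely generated. So it has a homomorphism $\varphi$ to the roots of unity that does not send this value to 1.

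Take the wire gadget with $R=T$. Add edges $\rho(y,y')$ and $\rho(\hat y,\hat y')$. Add a terminal $a$ on the far left and a terminal $a'$ on the far right, with the 4-cycles
$$\varphi\big(\langle a-b_2,\,2(y'-y)\rangle\big)\qquad\text{and}\qquad\varphi\big(\langle b_2-a',\,2(\hat y'-\hat y)\rangle\big).$$
The two $\rho$-edges lie inside these 4-cycles, so the gadget is plane.

In a nonzero term, (2) puts $\hat y-y$ and $\hat y'-y'$ in $T^\perp$. Consider $\epsilon=(\hat y'-\hat y)-(y'-y)\in T^\perp$. Its $h_k$-terms cancel for $k\in K$ by Lemma 5.2(c), and for $k\notin K$ by the $\rho$-edges. So $\epsilon\in T_0'$, and $2\epsilon=0$ by Lemma 5.2(b).

The value of the gadget is therefore
$$[b'-b\in T]\sum_{(y,y')\in\rho}c(y,y')\,\varphi\big(\langle a-a',2(y'-y)\rangle\big),$$
where each $c(y,y')$ is positive and independent of the terminals.

The summands with $y=y'$ have phase 1. So the sum has the largest possible absolute value exactly when all its phases are 1. This condition is an equivalence relation $E$ on $X$, available by the constancy test. It has at least two classes, and they are $T$-invariant. With $M=2^{-\operatorname{dist}}$, this contradicts the Crossing Lemma. ∎

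### 5.4 Step 1.4: The Ising Factors

The pairing of $T$ with $T'$ is now perfect. By adding elements of $T$ to the $g_j$ and elements of $T'$ to the $h_k$, we arrange that $g_j\in T'^\perp$ and $h_k\in T^\perp$. In the non-bipartite case we make the same choices on both sides.

A block is now a set on which $t$ is constant, and $s$ maps it bijectively onto the cube. By Lemma 4.3(a),(c), its coordinates $\sigma_i$ are the $s_j$.

Lemma 5.2(a) and its symmetric version show that the matrix $(\langle g_j,h_k\rangle)$ has at most one entry different from 1 in each column and each row. By nondegeneracy it has exactly one. Thus $d=d'$, and these entries are $\gamma_j=\langle g_j,h_{\pi(j)}\rangle$ for a permutation $\pi$. Also $\gamma_j^2\ne1$, because $2g_j=0$ would imply $X+g_j=X$.

Define $\approx$ on $Y$ in the same way as on $X$. Then
$$\sum_{x'\approx x,\ y'\approx y}\langle x'-x,y'-y\rangle\,z^{\operatorname{dist}(x,x')+\operatorname{dist}(y,y')}=\prod_j\big(1+2z+z^2\gamma_j^{\pm1}\big),\tag{4}$$
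where the sign is $+$ exactly when $s_j(x)=u_{\pi(j)}(y)$.

Since $\gamma_j\ne\gamma_j^{-1}$, we can choose a small $z\in\mathbb Q(i)$ for which the two possible values of each factor have different nonzero absolute values. The absolute value of (4) is then a constant times $\prod_jv_j^{[s_j(x)\ne u_{\pi(j)}(y)]}$, with all $v_j\ne1$.

In the non-bipartite case, Lemma 4.3(a) on $X$ forces $\pi$ to be the identity. In the bipartite case we renumber the $h_k$ to achieve this.

Choose $w_j$ with $w_j^{-2}=\gamma_j$, so that $w_j^4\neq1$. By (1), an entry of $\mathbf B$ equals
$$\langle x-x_0,y-y_0\rangle=\langle t,t'\rangle\prod_j\gamma_j^{s_ju_j}$$
times a row factor and a column factor. Since $[s_j\ne u_j]=s_j+u_j-2s_ju_j$, we obtain $(\mathcal N_1)$. In the non-bipartite case the row and column factors can be taken equal. This proves Theorem 3.1. ∎

The indicator of the maximum absolute value in (4) also gives an available relation
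$$u(y)=s(x)\oplus c^*\tag{5}$$
for some fixed $c^*\in\{0,1\}^d$.

## 6 Proof of Theorem 3.2

Fix $r\ge1$ for which $W=W_r$ is not identically zero. Regard $W$ as a function on $X$, with support $S$. Put $B_0(x,y)=\langle t,t'\rangle\prod_jw_j^{[s_j\ne u_j]}$.

Let column $k$ represent $y$. Summing $B_{i,k}^r$ over the rows $i$ representing $x$ gives the available function $W(x)B_0(x,y)^r\lambda_k'^{\,r}$. The quotient of two copies is
$$F(x,x',y)=\frac{W(x')}{W(x)}\left(\frac{B_0(x',y)}{B_0(x,y)}\right)^r\qquad(x,x'\in S),$$
and it is zero elsewhere. Note that $F$ is realized by the two edges $xy$ and $x'y$.

### 6.1 Step 2.1: Dependence on the Ising Coordinates

The indicator of $S$ is available. By Lemma 4.3(b) it is constant on each block, so $S$ is a union of blocks.

For $x\approx x'$, let $f(x,x')$ be the average of $F(x,x',y)$ over the $y$ satisfying (5). Put $f=0$ on other pairs. Let $x^j$ be $x$ with coordinate $s_j$ flipped. On the cell $S$ we have $f_0=1$ and
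$$f_j(x)=w_j^{\,r(1-2c_j^*)}\,W(x^j)/W(x).$$
By the Edge Lemma, $W(x^j)/W(x)$ is constant. Flipping twice shows that the constant is $\pm1$. Hence
$$W(t,s)=D(t)(-1)^{c\cdot s}$$
for some function $D$ on $T$ and some $c$.

It remains to show that $D$ is quadratic. We work in a fiber of $s$, which is a cell, and identify it with $T$. Write $\langle a,y\rangle$ for $\langle a,y-y_0\rangle$. On every such fiber,
$$F(t,t+a,y)=\Delta_aD(t)\,\langle a,y\rangle^r.\tag{6}$$
The functions constructed below are the same on all fibers.

### 6.2 Step 2.2: Affine Support

Let $S_0$ be the support of $D$, and put
$$g(t,t')=\#\{(u,v)\in S_0^2:v-u=t'-t\}.$$
This available function is symmetric and nonnegative, with constant positive diagonal. By Theorem 2.3 its support is an equivalence relation. So $U=S_0-S_0$ is a subgroup, and the coset $\Omega$ of $U$ containing $S_0$ is a cell.

By Lemma 4.3(a),(b), the sum $\sum_{t'\in S_0}g(t,t')$ is constant on $\Omega$. Translate $\Omega$ to $U$, and let $\chi$ be the indicator of $S_0$. Taking Fourier transforms, $|\hat\chi|^2\hat\chi$ vanishes at every nontrivial character of $U$. So $\chi$ is constant and $S_0=\Omega$.

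### 6.3 Step 2.3: Quadratic Structure

For $t\in S_0$ and $a,h\in U$, put $\beta_t(a,h)=\Delta_a\Delta_hD(t)$. This is an available function of $(t,t+a,t+h)$. To see this, introduce $v=t+a+h$ by the parallelogram relation, and average $F(t+h,v,y)F(t+a,t,y)$ over $y$. Five variables are used.

The value $\beta_{\tilde t}(a,h)$ is also available as a function of $(t,t+a,t+h,\tilde t)$. Starting from the variables $(\tilde t,\tilde t+a,\tilde t+h)$, use a parallelogram to eliminate $\tilde t+h$ in favor of $t$ and $t+h$. Then eliminate $\tilde t+a$ in favor of $t+a$. Each step uses five variables.

So by the constancy test, membership in
$$A_h=\{a\in U:\Delta_a\Delta_hD\text{ is constant}\}$$
is an available relation on $(t,t+a,t+h)$. Each $A_h$ is a subgroup, and $a\in A_h$ if and only if $h\in A_a$. Put
$$U_1=\bigcap_hA_h=\{h:A_h=U\}.$$
We must show that $U_1=U$. Suppose not.

**A second cube.** Apply the Cube Lemma to $|A_{t'-t}|$ on $S_0$. It gives a surjection $s^*:S_0\to\{0,1\}^e$ with $e\ge1$, whose fibers are the cosets of $U_1$, such that
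$$[U:A_{t'-t}]=\prod_im_i^{[s_i^*(t)\ne s_i^*(t')]}$$
for integers $m_i\ge2$. Every such index is at most $[U:U_1]=2^e$, so all $m_i=2$.

Thus the distance between $s^*(t)$ and $s^*(t+h)$ depends only on $h$. Denote it by $|h|$. Then $[U:A_h]=2^{|h|}$, and $z^{|t'-t|}$ is available. Call $h$ a *unit* if $|h|=1$. The units generate $U$.

**Claim 6.1.** *There is a unit $h$ with $\Delta_h^3D\not\equiv1$. This remains true when an element of $U_1$ is added to $h$.*

*Proof.* Second differences of $D$ are $U_1$-invariant. So third differences depend only on the three directions modulo $U_1$.

Take a unit $h_1$ and a unit $h_2\notin A_{h_1}$. Then there is a unit $h_3$ with $\Delta_{h_1}\Delta_{h_2}\Delta_{h_3}D\not\equiv1$. It follows that $h_i\notin A_{h_j}$ whenever $i\ne j$.

Suppose $h_2\not\equiv h_3$ modulo $U_1$. Then $|h_2-h_3|=2$. The subgroup $A_{h_2-h_3}$ has index 4 and contains $A_{h_2}\cap A_{h_3}$, so it equals this intersection. Since $A_{h_1}$ has index 2, it contains $h_2-h_3$. Hence $h_1\in A_{h_2-h_3}\subseteq A_{h_2}$, a contradiction. By symmetry, all three units are congruent modulo $U_1$. ∎

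For $a\in U_1$, the value $\beta(a,h)=\beta_t(a,h)$ is independent of $t$, and it is bimultiplicative on $U_1\times U$. Put
$$U_2=\{h\in U:\beta(a,h)=1\text{ for all }a\in U_1\},\qquad R=U_1\cap U_2.$$
Membership of a difference in either subgroup is available, by summing over $a$. The parallelogram relation extends the relation $x'-x\in R$ to all of $X$.

**Case 1: $\beta$ is trivial on $R\times U$.** For each $h$, the character $\beta(\cdot,h)$ of $U_1$ is trivial on $R$. So it equals $\beta(\cdot,a)$ for some $a\in U_1$. Hence every coset of $U_1$ meets $U_2$ in a coset of $R$.

For $a\in R$, the function $\Delta_aD$ is constant. So $\beta_t(h,h)$ is unchanged when an element of $R$ is added to $h$.

Apply the Edge Lemma to $s^*$ and
$$f(t,t+h)=|R|^{-1}\,[h\in U_2]\,\beta_t(h,h),$$
for which $f_0=1$. Compare the two ends of an edge of the cube. For every unit $h\in U_2$ and every $t\in S_0$, we get
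$$\beta_t(h,h)=\beta_{t+h}(-h,-h)=\frac{D(t-h)D(t+h)}{D(t)^2}=\beta_{t-h}(h,h).$$
Thus $\Delta_h^3D\equiv1$, contrary to Claim 6.1.

**Case 2: $\beta$ is nontrivial on $R\times U$.** For $x=(t,s)\in S$, define $\chi_x(c)=\Delta_cD(t)$ for $c\in R$. This is a character of $R$, because $\beta$ is trivial on $R\times R$.

Let $E$ be the relation $\chi_x=\chi_{x'}$ on $S$. It says that $\beta(\cdot,t'-t)$ is trivial on $R$. So it has at least two classes, and they are $U_1$-invariant. Let $M(x,x')=2^{-|t'-t|}$. Both $E$ and $M$ are available, since the relation $\approx$ lets us move $x'$ into the fiber of $x$.

Take the wire gadget for $R$. On its left, add a terminal $a$ and an inner vertex $a_1$, with the factors
$$[a_1-a\in R]\ F(a,a_1,y)\ \langle a_1-a,\ y'-y\rangle.$$
These form the 4-cycle $a,y,a_1,y'$ with chord $aa_1$. The vertex $a_1$ is drawn between $a$ and $b_2$, so the graph is plane. Add the mirror image on the right, with terminal $a'$.

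By (6), summing over $a_1$ imposes the conditions $a\in S$ and
$$\chi_a(\cdot)\,\langle\cdot,y\rangle^r\,\langle\cdot,y'-y\rangle\equiv1\quad\text{on }R.$$
The right half imposes the same conditions on $a',\hat y,\hat y'$. By (2), both hold only if $\chi_a=\chi_{a'}$.

When $\chi_a=\chi_{a'}$, the number of solutions is a positive constant. This is because $y\mapsto\langle\cdot,y\rangle$ maps $Y$ onto the characters of $R$ with fibers of equal size. So the gadget computes a positive multiple of $[b'-b\in R]\,E(a,a')$, contrary to the Crossing Lemma.

Both cases are impossible, so $D$ is quadratic. The argument for the columns is the same. ∎

## 7 Tractability: Proof of Theorem 3.3

Let $G$ be connected, with at least one edge. Its value is a sum over the nonzero components of $\mathbf A$ and, for bipartite components, over the assignments of sides. Fix one summand, with a normal form.

By $(\mathcal N_1)$, a vertex of degree $r$ has weight $W_r$, or its column analog. By $(\mathcal N_2)$, the summand is
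$$\Big(\sum_{(t_v)}\prod_vD_v(t_v)\prod_{uv\in E}\langle t_u,t_v\rangle\Big)\cdot\prod_{j=1}^d\Big(\sum_{s\in\{0,1\}^V}\prod_v(-1)^{c_{v,j}s_v}\prod_{uv\in E}w_j^{[s_u\ne s_v]}\Big).\tag{7}$$
The functions $D_v$ and vectors $c_v$ are found by computing $W_{\deg v}$.

**The first factor.** Let $N$ be the exponent of $T$. Let $D$ be quadratic on $t_0+U$, and let $a_1,a_2,\dots$ generate $U$. Then
$$D\Big(t_0+\sum_ik_ia_i\Big)=D(t_0)\prod_i\alpha_i^{k_i}\beta_{ii}^{k_i(k_i-1)/2}\prod_{i<l}\beta_{il}^{k_ik_l},\tag{8}$$
where $\alpha_i=\Delta_{a_i}D(t_0)$ and $\beta_{il}=\Delta_{a_i}\Delta_{a_l}D$.

Bimultiplicativity gives $\beta_{il}^N=1$. Setting one $k_i$ to $2N$ and the others to 0 gives $\alpha_i^{2N}=1$. So (8) equals $D(t_0)\,\omega^{q(k)}$, where $\omega=e^{\pi i/N}$ and $q$ is an integer polynomial of degree at most 2.

Letting the $k_i$ range over $\mathbb Z_{2N}$ covers the coset uniformly. Hence the first factor of (7) is a known multiple of a quadratic exponential sum over $\mathbb Z_{2N}$. By the Chinese remainder theorem it splits into such sums modulo prime powers. These are computable in polynomial time [CCL, Section 12]. This settles type I.

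**The other factors.** The $j$-th factor is zero if an odd number of vertices have $c_{v,j}=1$. Otherwise, choose a set of edges whose vertices of odd degree are exactly these vertices. Replacing $w_j$ by $-w_j$ on those edges absorbs the vertex signs.

By Lemma 4.2, applied to the Ising matrix, edges with any fixed finite set of matrices $\mathbf W(w)$ can be evaluated using $\mathsf{ISING}(\mathcal C)$. Thus $\mathsf{EVAL}_{\mathcal C}(\mathbf A)\le\mathsf{ISING}(\mathcal C)$.

**The converse for type II.** Take a component with $d\ge1$. Each $w_j^{-2}$ has multiplicative order greater than 2. So a direct count in the normal form shows that the parallelogram function $n$ satisfies (3).

The function $n$ is available without any hardness assumption. Putting $n/|X|$ on every edge of $G\in\mathcal C$ gives the value $|T|^{|V|}Z_{\mathbf W(1/2)}(G)^d$. Taking the positive $d$-th root solves $\mathsf{ISING}(\mathcal C)$. ∎

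## 8 Proof of Theorem 3.4

### 8.1 Hardness

Suppose $\mathcal C$ contains every $\Gamma_k$. We move crossings to the boundary, an idea used in [CX] for perfect matchings and in [BC] for matchgate circuits.

By interpolation, edges may carry any fixed finite set of matrices $\mathbf W(w)$. Fix the spin of the extra vertex of $\Gamma_k$, which halves the value, and regard the rows as wires. Let $\mathsf X_j,\mathsf Z_j$ be the Pauli matrices on wire $j$.

Horizontal edges with $w=0$, and other edges with $w=1$, act as the identity. So we can compute $\mathbf 1^TC\mathbf 1$ for every circuit $C$ built from the following gates, up to known nonzero scalars:

- $e^{\pi i\mathsf X_j/4}$, from horizontal edges;
- $e^{\pi i\mathsf Z_j\mathsf Z_{j+1}/4}$ and the Ising interaction between wires $j,j+1$, from vertical edges;
- $e^{\pi i\mathsf Z_1/4}$ and $e^{\pi i\mathsf Z_2/4}$, from edges to the extra vertex.

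On wires 1 and 2, the unitary gates generate the Clifford group, which contains the swap $\mathsf S_1$. Put
$$\mathsf F_j=e^{\pi i\mathsf Z_j\mathsf Z_{j+1}/4}\,e^{\pi i(\mathsf X_j+\mathsf X_{j+1})/4}\,e^{\pi i\mathsf Z_j\mathsf Z_{j+1}/4}.$$
Conjugation by $\mathsf F_j$ exchanges $\mathsf X_j$ and $\mathsf X_{j+1}$. So $\mathsf F_1^{-1}\mathsf S_1$ commutes with $\mathsf X_1$ and $\mathsf X_2$, and is a polynomial in them.

Conjugating it by a product of $O(j)$ gates $\mathsf F_l$ gives the same polynomial in $\mathsf X_j,\mathsf X_{j+1}$. This is $\mathsf F_j^{-1}\mathsf S_j$, where $\mathsf S_j$ swaps wires $j$ and $j+1$. So every swap has a circuit of linear size, and we can evaluate the Ising model on any graph. Theorem 2.2 applies. ∎

### 8.2 Tools from Graph Minors

Now suppose $\Gamma_k\notin\mathcal C$. "Bounded" means bounded in terms of $k$. We use the following results.

**(G1)** The *shallow vortex grid* of order $t$ is the cylindrical grid with $t$ cycles of length $4t$, together with the edges $v_{4i+1}v_{4i+3}$ and $v_{4i+2}v_{4i+4}$ on its first cycle. A graph excluding a fixed one as a minor has a tree decomposition of bounded adhesion in which every torso has bounded Euler genus after deleting boundedly many vertices. It can be found in polynomial time [TW].

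This applies to $\mathcal C$. Replace the extra vertex of $\Gamma_k$ by a path that runs above the first row and dips across it to reach each vertex of the second row. All crossings lie on the outer face. A plane graph with specified vertices on its outer face is a minor of a large grid, with those vertices in order on the boundary. So $\Gamma_k$ is a minor of a shallow vortex grid.

**(G2)** Suppose a graph has no two disjoint paths from $v_1$ to $v_3$ and from $v_2$ to $v_4$. Then it is a spanning subgraph of a graph of the following kind: a plane graph with outer cycle $v_1v_2v_3v_4$ and triangular inner faces, with a possibly empty clique joined to each inner face [Th]. This structure can be found in polynomial time.

**(G3)** Let $p\le q$. Suppose a graph has a tangle of sufficiently large order, and a set of $p$ vertices that is not contained in the small side of any separation of order less than $p$. Then it has a $q\times q$ grid minor in which these vertices lie in distinct branch sets on one side [MSW].

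**(G4)** In a 3-connected graph that is plane or has face-width at least 3, the faces at a vertex $v$ form a disc bounded by a cycle $L(v)$. The Euler genera of the induced embeddings of disjoint subgraphs sum to at most the Euler genus of the surface [MT]. A sufficiently large grid embedded in a fixed surface has a large subgrid embedded in a disc [GRS].

**(G5)** The zero-field Ising model with rational edge weights is computable in polynomial time on graphs of bounded Euler genus. This follows from [GL, Te] and the usual reduction to perfect matchings.

The next lemma is a version for tangles of the argument for important separators [Ma]. In a separation $(P,Q)$ of a tangle, $P$ is the small side.

**Lemma 8.1.** *Consider a tangle of order greater than $2c$ and a vertex set $I$. Let $\lambda$ be the least order of a separation with $I$ in its small side. There is a set $S$, of size bounded in terms of $c$, with the following property. For every $(P,Q)$ in the tangle of order at most $c$ with $I\subseteq P$, there is $(P',Q')$ in the tangle of no larger order such that $P\subseteq P'$, $Q'\subseteq Q$, and $|P'\cap Q'\cap S|\ge\lambda$.*

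*Proof.* Use induction on $2c-\lambda$. If $\lambda=0$ or no such $(P,Q)$ exists, take $S=\emptyset$.

Otherwise choose $(P^*,Q^*)$ of order $\lambda$ with $I\subseteq P^*$ and $P^*$ maximal, and fix $x\in P^*\cap Q^*$. By submodularity, passing from $(P,Q)$ to $(P\cup P^*,Q\cap Q^*)$ does not increase the order. So we may assume $P\supseteq P^*$.

If $x\in Q$, delete $x$ and use induction with $P^*\setminus\{x\}$, $c-1$ and $\lambda-1$.

If $x\notin Q$, then $P$ contains $P^*$ and all neighbors of $x$. This set is larger than $P^*$, by the minimality of $\lambda$. So its value of $\lambda$ is larger, by the maximality of $P^*$, and induction applies again.

Let $S$ consist of $x$ and the two sets obtained by induction. ∎

### 8.3 The Recursion

For a graph $G$ with a set $Z$ of terminals, its *table* lists the Ising partition function for every assignment of spins to $Z$. The entries are positive integers of polynomial length. We compute tables by the recursion of [RS2].

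Let $\theta_0$ be a constant, chosen at the end to be sufficiently large in terms of $k$, and put $\theta=3\theta_0+1$. Suppose $|Z|<\theta$. If $G$ has at most $\theta$ vertices, use brute force. Otherwise enlarge $Z$ to size $\theta$. Call a vertex set **heavy** if it contains more than $2\theta/3$ terminals.

We will delete vertices so that each remaining component $K$ is not heavy and has at most $\theta_0$ neighbors. For each $K$ we recurse on the edges meeting $K$. The new terminals are the neighbors of $K$ together with $Z\cap K$, so there are fewer than $\theta$ of them. The sets of non-terminals of these calls are disjoint, and each enlargement of $Z$ uses up a non-terminal. So there are polynomially many calls.

If deleting some set of at most $\theta_0$ vertices leaves no heavy component, use that set and combine the tables by brute force. So assume that **every deletion of at most $\theta_0$ vertices leaves a heavy component**.

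### 8.4 Preparing the Surface

A *layout* consists of disjoint sets $A,N\subseteq V(G)$ and an embedding, with the following properties. The components of $G-A-N$, called *bridges*, are not heavy. Their neighbors in $N$ are their *attachments*. Let $H$ be the simple graph obtained from $G[N]$ by making the attachments of each bridge a clique. Then $H$ is embedded in a surface $\Sigma$.

By (G1) we can find a layout in which $|A|$ and the genus are bounded. Indeed, take a bag whose deletion leaves no component with more than half of $Z$.

For a small set $P\subseteq N$, the heavy component of $G-A-P$ meets $N$ in a component of $H-P$, which we also call heavy. Heavy components shrink as $P$ grows. So they define a tangle in $H$, whose order tends to infinity with $\theta_0$. The same holds after adding vertices in triangular faces or duplicating vertices, as we do below.

Call three vertices a *red triple* if they are the attachments of a bridge that has a neighbor in $A$. We arrange three conditions.

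$(\mathcal L_1)$ Every bridge has at most three attachments. If it has three, they bound a face.

$(\mathcal L_2)$ For each ordering $v_1,v_2,v_3$ of a red triple, there are disjoint paths from $v_1$ to $v_3$ and from $v_2$ to $A$, running through the bridges with exactly these attachments.

$(\mathcal L_3)$ $H$ is 3-connected, and it is plane or has face-width at least 3.

For $(\mathcal L_1)$, suppose first that a triangle is noncontractible, or that $\Sigma$ is not a sphere and a triangle bounds a disc containing the heavy component. Move the triangle to $A$, and keep only the heavy component in $N$. This lowers the genus.

When no such triangle remains, each triangle bounds a disc avoiding the heavy component. Remove from $N$ the vertices inside these discs, one disc at a time. Every triangle then bounds a face. There is no $K_4$, since it would be all of $H$, whereas $H$ has a tangle of large order.

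For $(\mathcal L_2)$, suppose the paths do not exist for some red triple. Apply (G2) to its bridges, with $A$ identified to a single vertex $v_4$. Draw the resulting plane graph, without $v_4$, in the face of the triple, and add its vertices to $N$. A new bridge adjacent to $A$ has at most two attachments. So no new red triple appears.

For $(\mathcal L_3)$, as long as $H$ has a separator of size at most 2, remove its non-heavy components from $N$. A new edge can be drawn along a removed path, and the first two conditions are preserved. If a noncontractible curve then meets $H$ in at most two vertices, move them to $A$, cut the surface, and keep the heavy component. Then return to $(\mathcal L_2)$.

Each enlargement of $A$ lowers the genus. So $|A|$ stays bounded, independently of $\theta_0$.

### 8.5 Covering the Fields by Few Faces

Form $H^+$ by adding, in the face of each red triple, a *center* adjacent to the triple. The **red** vertices of $H^+$ are

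- the centers;
- the vertices of $N$ adjacent to $A$;
- the attachments of bridges that are adjacent to $A$ and have at most two attachments.

Let $S$ be a small vertex set of $H^+$. A **piece** is a connected set $U$, disjoint from $S$, that has at most two neighbors outside $S$ and is not the heavy component left by deleting $S$ and these neighbors. A **hub** is a vertex in neither $S$ nor any piece. A vertex is **covered** if it shares a face with a vertex of $S$.

Suppose two pieces intersect or are adjacent, and neither contains the other. Then each contains a neighbor of the other, so their union is a piece. Hence the maximal pieces are disjoint and nonadjacent, and each has at most two neighbors that are hubs.

**Lemma 8.2.** *There is a set $S\subseteq N$, of size bounded independently of $\theta_0$, for which every red hub is covered.*

*Proof.* We choose red vertices $r_1,r_2,\dots$, called *roots*. Let $H_i$ arise from $H^+$ by replacing each of the first $i$ roots with three copies having the same neighbors. We maintain two conditions.

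$(\mathcal R_1)$ No two roots share a face, and no vertex lies on more than three of the cycles $L(r_j)$.

$(\mathcal R_2)$ No separation of $H_i$ of order less than $3i$ has all $3i$ copies in its small side.

**Choosing a root.** Given $i$ roots, apply Lemma 8.1 to their copies in $H_i$, with $c=3i+2$. Let $S$ consist of the resulting set, the roots, and the vertices lying on three cycles $L(r_j)$. Three of these cycles with $t$ common vertices give a drawing of $K_{3,t}$ in $\Sigma$. So $|S|$ is bounded in terms of $i$ and $k$.

If every red hub is covered, replace each center in $S$ by its triple, and we are done. Otherwise let $r=r_{i+1}$ be an uncovered red hub. Then $(\mathcal R_1)$ is preserved.

Suppose a separation violates $(\mathcal R_2)$. If its separator contains all three copies of $r$, merge them. This gives a separation of $H_i$ of order at most $3i$. Lemma 8.1 enlarges it to one whose separator lies in $S$, so $r$ lies in a piece.

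Otherwise we can put all copies of $r$ strictly inside the small side and merge them. Lemma 8.1 then gives a separator with at most two vertices outside $S$, so again $r$ lies in a piece. Both cases contradict the choice of $r$.

It remains to bound the number $m$ of roots. Suppose $m$ is very large.

**Attaching the roots to a grid.** By (G3), $H_m$ has a very large grid minor with the copies in distinct branch sets on one side. By (G4), a large subgrid far from the boundary lies in a disc bounded by its own perimeter. The rest of the grid is connected and attaches all around this perimeter. So it lies outside the disc, and so do the roots.

Delete the perimeter of this subgrid, and call the remaining grid $M$. No cycle $L(r)$ meets $M$. Through the large grid, route three paths, called *legs*, from each root to one side of $M$. The legs are disjoint except at the roots. Contract the branch sets of $M$.

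The open discs bounded by the cycles $L(r)$ are disjoint, and no leg of another root enters them. The graph recording contacts between discs and legs can therefore be drawn in $\Sigma$. So can the graph recording contacts between two discs, because a vertex touches at most three discs.

Both graphs have $O(m)$ edges. So we can keep a constant fraction of the roots such that each $L(r)$ avoids the cycles and legs of the other kept roots.

**Finding arches.** An *arch* on a side of a grid consists of vertices $p,q,p'$ in this order, and two disjoint paths outside the grid, from $p$ to $p'$ and from $q$ to a root. We find many disjoint arches occupying disjoint intervals of a side of a large grid.

The legs of each root span an interval of the side of $M$. Either many of these intervals have a common point, or many are pairwise disjoint.

In the first case, use the two outer legs of each root. By the Erdős–Szekeres theorem, many of these paths join the two sides of the common point in monotone order. Cut $M$ into two grids at that point, and group the paths into consecutive triples. The outer two paths of a triple, joined along the second grid, form an arch on the first grid together with the middle path up to its root.

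In the second case, consider for each root the union of its faces' boundaries, its legs and its interval. These subgraphs are disjoint. By (G4), all but boundedly many have spherical induced embeddings.

For such a root, the legs and the interval form a theta graph. Take the arc of $L(r)$ between the first edges of the outer legs, on the side away from the middle leg. It lies in the closed face of the theta graph bounded by the outer legs and the interval, and it avoids $M$. So it avoids the middle leg. With parts of the outer legs, it forms an arch.

**Returning to $G$.** Let $J_n$ be a large wall with $3n$ pendant edges along its top, ending in $p_1,q_1,p_1',\dots,p_n,q_n,p_n'$, together with the edges $p_ip_i'$. It has maximum degree 3 and girth at least 5. For large $m$, our arches give a subdivision of $J_n$ in $H^+$ in which every leaf $q_i$ is a root.

We realize this subdivision in $G$ by contracting bridges.

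- A bridge with at most two attachments is contracted into an attachment, choosing a root if there is one. Roots are nonadjacent, so no conflict arises.
- If all three edges at a center are used, then no side of its triangle is used. We contract a bridge to play the role of the center.
- A path of length two through a center is treated as a side of its triangle. By the girth, at most two sides of any triangle are then used. We obtain them by contracting a bridge into their common vertex.
- Suppose a center is a leaf $q_i$, joined to $v_2$. If $v_1v_3$ is not used, contract a bridge adjacent to $A$ into $v_2$. If $v_1v_3$ is used, take the two paths of $(\mathcal L_2)$. At most one more side is used, say $v_1v_2$. To obtain it, remove $v_3$ and the end in $A$ from the two paths, and extend them within the bridges until they are adjacent.

We obtain $J_n$ as a minor of $G-A$, with some edges at the leaves $q_i$ contracted, and with every $q_i$ adjacent to $A$. At least $n/|A|$ of the $q_i$ are adjacent to the same vertex of $A$.

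For large $n$ this gives a $\Gamma_k$ minor. Number these leaves consecutively. At odd ones, the first row follows the top of the wall and takes in $q_i$. At even ones, it uses the edge $p_ip_i'$, and the second row comes up to take in $q_i$. The wall supplies the remaining rows. This contradiction bounds $m$. ∎

### 8.6 Combining the Tables

Find $S$ as in Lemma 8.2 by exhaustive search. We need two more observations.

First, no center is a hub. A covered center has a neighbor in $S$, so it forms a piece.

Second, a hub $v$ adjacent to a maximal piece $U$ is covered. Otherwise the cycle $L(v)$ avoids $S\cup\{v\}$ and meets $U$. It then lies within $U$ together with the at most one other neighbor of $U$ outside $S$. So $U\cup\{v\}$ would be a piece.

Now delete $A$, $S$ and all hubs from $G$. Each remaining component $K$ is either a bridge, or consists of vertices of one maximal piece together with bridges. So $K$ is not heavy and has at most $|A|+|S|+3\le\theta_0$ neighbors. We compute its table recursively. By the observations and Lemma 8.2, these components have the following properties.

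- If $K$ has three neighbors that are hubs, then they bound a face, and $K$ has no neighbor in $A\cup S$.
- If $K$ has a neighbor in $A\cup S$, then at most two of its neighbors are hubs, and they are covered.

Hubs adjacent to $A\cup S$ are covered as well.

Let $Z'$ consist of the hubs that are terminals or are adjacent to a component containing a terminal. Enumerate the boundedly many assignments of spins to $A\cup S\cup Z\cup Z'$. For each assignment, every component contributes a positive function of at most three free hubs.

A function of three free hubs is invariant under flipping all three spins. It is therefore a constant times a product of three Ising interactions. A positive function of at most two spins is a constant times an interaction and external fields. The weights are square roots of positive rationals.

Fields occur only at vertices that share a face with $S\cup Z'$, and the interactions lie on a minor of $H^+$. Represent the fields by edges to one new vertex of fixed spin. These edges can be drawn within faces to the vertices of $S\cup Z'$, which are then identified. The resulting graph has bounded Euler genus.

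Approximate the weights by rationals with polynomially many bits, and apply (G5). All terms are positive, so we can make the total error less than $1/2$. Rounding gives the table of $G$. This proves Theorem 3.4, and with it Theorem 1.1. ∎

## 9 Proof of Proposition 1.3

Let $\mathbf H$ be a real Hadamard matrix of order 12, and let $\mathbf A$ be the bipartisation of $\mathbf H\otimes\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$.

All cross-ratios are $\pm1$. A normal form would therefore have $d=0$ and an elementary Abelian 2-group $T$ of order 12. So $\mathbf A$ has type III.

For the algorithm we use the reductions behind the quantum isomorphism of Hadamard matrices [Gr]; see also [CM]. Fix the sides of a bipartite input. The second tensor factor contributes $2^{|V|}$ if all degrees are even, and 0 otherwise.

Suppose all degrees are even. To evaluate the factor $\mathbf H$, we use three operations.

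- Two parallel edges cancel.
- An isolated vertex contributes a factor 12.
- A vertex of degree 2 with distinct neighbors contributes a factor 12 and identifies its neighbors.

These are minor operations, and they keep the graph bipartite with even degrees. So it suffices to show that every nonempty simple bipartite graph without a $K_5$ minor has a vertex of degree at most 3.

By Wagner's theorem [Wa], such a graph is obtained from planar graphs and a fixed cubic graph by taking subgraphs and clique-sums of order at most 3. Take a leaf summand with $n\ge1$ private vertices and at most three other vertices. Suppose all private vertices have degree at least 4. Then the summand is planar, and $n\ge3$ by bipartiteness.

Let $e_1$ edges join two private vertices, and let $e_2$ edges join a private vertex to one of the others. Euler's formula gives $e_1\le2n-4$ and $e_1+e_2\le2n+2$. Hence $4n\le2e_1+e_2\le4n-2$, a contradiction. ∎

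## 10 Decidability: Proof of Theorem 1.4

For each component, there are finitely many choices of the groups, the pairing, the integer $d$ and the two surjections. Given these, a cross-ratio determines each $w_j$ up to sign. Then $(\mathcal N_1)$ determines the $\lambda_i$ and $\lambda'_k$ up to a common rescaling, which does not affect $(\mathcal N_2)$. So we can list all candidates and check $(\mathcal N_1)$.

By (8), there are only finitely many quadratic functions on $T$ up to scalars, and we can list them. Thus $(\mathcal N_2)$ says that every vector $W_r$ lies in an explicit finite union of lines through the origin. This union is the common zero set of finitely many computable polynomials.

Substituting $W_r$ into one of these polynomials gives an expression $\sum_\nu c_\nu\nu^r$ with finitely many distinct nonzero algebraic numbers $\nu$. It vanishes for all $r\ge1$ if and only if every $c_\nu$ is zero. So $(\mathcal N_2)$ is decidable, and so is the type of $\mathbf A$. ∎
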